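\documentclass[reqno]{amsart}
\usepackage[letterpaper,top=2.5cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\DES}{\mathsf{DES}}
\newcommand{\Hilb}{\mathsf{Hilb}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title[A short proof of equivariant gamma-positivity]{A short proof of the equivariant gamma-positivity of matroid Chow rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liao proved that the Chow ring and the augmented Chow ring of a matroid are equivariantly $\gamma$-positive, and that the $\gamma$-coefficients are sums of rank-selected homology modules of the lattice of flats. We give a short proof of this theorem which treats both rings at once. The inequalities defining the Feichtner--Yuzvinsky basis say exactly that the exponents of a monomial are the lengths of the runs of a set of integers. The equivariant Hilbert series is therefore a sum over all subsets of an interval, and the $\gamma$-expansion can be read off from this sum. The basis is the only result that the proof quotes.

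\medskip
\noindent\textbf{AMS Classification 2020: 05B35, 05E18, 05E14}
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Notation}
The following conventions are in force throughout.
\begin{itemize}
\item $[a,b]$ is the set of integers $i$ with $a\le i\le b$, and $[n]\coloneqq[1,n]$.
\item A \emph{run} of a finite set of integers is a maximal nonempty interval contained in it.
\item $\Stab(X)$ consists of those subsets of $X$ in which no two elements differ by $1$.
\item $M$ is a loopless matroid of rank $r\ge1$ on $E$, its lattice of flats is $\LL(M)$, and $G$ is any group of automorphisms of $M$.
\item $[V]$ is the class of a $\CC G$-module $V$ in the representation ring of $G$.
\end{itemize}

\section{Introduction}

A polynomial $f(t)$ with $f(t)=t^df(1/t)$ is a unique linear combination of the polynomials $t^k(1+t)^{d-2k}$ for $0\le k\le d/2$. If the coefficients of this combination are nonnegative, then $f$ is called \emph{$\gamma$-positive}. The property implies unimodality and is common in combinatorics and geometry \cite{Ath18}. When $f$ is the Hilbert series of a graded representation, one can ask whether the coefficients lift to representations.

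We consider this question for the \emph{Chow ring} \cite{FY04} and the \emph{augmented Chow ring} \cite{BHMPW22} of $M$, with complex coefficients. They are
\[
A(M)\coloneqq\frac{\CC[x_F: F\ne\emptyset]}{\big(x_Fx_{F'},\ \sum_{F\ni i}x_F\big)},
\qquad
\widetilde A(M)\coloneqq\frac{\CC[x_F,\,y_i: F\ne E,\ i\in E]}{\big(x_Fx_{F'},\ \ y_ix_F\ (i\notin F),\ \ y_i-\sum_{F\not\ni i}x_F\big)},
\]
where the variables $x_F$ are indexed by flats, $i$ ranges over $E$, and $x_Fx_{F'}$ is a relation whenever $F$ and $F'$ are incomparable. In $\widetilde A(M)$ we put $x_E\coloneqq-\sum_{F\neq E}x_F$. All variables have degree $1$, and $G$ acts by permuting them. To handle the two rings together, let
\[
(R,e)\coloneqq(A(M),2)\qquad\text{or}\qquad(R,e)\coloneqq(\widetilde A(M),1).
\]

\begin{thm}[Feichtner--Yuzvinsky basis]\label{thm:FY}
The ring $R$ has a basis consisting of the monomials $x_{F_1}^{a_1}\cdots x_{F_\ell}^{a_\ell}$, where $\ell\ge0$, where $\emptyset\ne F_1\subsetneq\cdots\subsetneq F_\ell\subseteq E$ are flats, and where
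\begin{equation}\label{eq:FY}
1\le a_j\le s_j-s_{j-1}-1\quad\text{for all } j\in[\ell],\qquad\text{with } s_j\coloneqq\rk F_j\text{ and } s_0\coloneqq e-2.
\end{equation}
\end{thm}

For $A(M)$ this is \cite[Corollary 1]{FY04}. The augmented case was deduced from that result by Liao \cite[Corollary 3.12]{Lia22} and by Eur (see \cite[Section 5]{MM23}).

Ferroni, Matherne, Stevens, and Vecchi, and independently Wang, showed that both Hilbert series are $\gamma$-positive \cite{FMSV24}. Explicit $\gamma$-expansions were obtained by Stump \cite{Stu25} from the extended $\mathbf{ab}$-index (see also \cite{HSV25}) and by Ferroni, Matherne, and Vecchi \cite{FMV24} from a recursion for Chow polynomials of posets. Coron, Ferroni, and Li \cite{CFL26} and Xiong \cite{Xio26} have since treated other building sets. All of these expansions concern dimensions.

The equivariant statement for $A(M)$ was conjectured by Angarone, Nathanson, and Reiner \cite[Conjecture 5.2]{ANR25}. Liao \cite{Lia24} proved it for both rings and identified the coefficients. That proof sorts the basis monomials by the ranks of their flats, so that each set of ranks is weighted by a product of $t$-integers. The main work is a pair of summation identities for these products, one for each ring, which are proved by double counting constrained words in three letters. Positivity then comes from the Cohen--Macaulay property of $\LL(M)$, through a theorem of Stanley \cite{Sta82}.

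We sort the monomials differently, by replacing each factor $x_F^a$ with the $a$ consecutive integers that end at $\rk F$. Every subset of $[e,r]$ arises from exactly one choice of ranks and exponents, and its weight is a single power of $t$. The products, the two identities, and the word models are then no longer needed.

In Section~\ref{sec:actions}, we state the case of Stanley's theorem that we use and give it a direct proof by linear algebra. In Section~\ref{sec:gamma}, we prove Liao's theorem; Remark~\ref{rem:credit} there compares the argument with the closest earlier ones. A reader who accepts Stanley's theorem, as is done in \cite{Lia24}, needs only the two short proofs of that section. In Section~\ref{sec:posets}, we note that they also give Liao's extension to graded posets.

\section{Group actions on chains of flats}\label{sec:actions}

For $S\subseteq[r-1]$, an \emph{$S$-chain} is a chain of flats whose set of ranks is $S$. Let $\alpha(S)$ be the permutation $\CC G$-module with the $S$-chains as a basis, so that $\alpha(\emptyset)=\CC$, and let
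\[
\beta(S)\coloneqq\sum_{T\subseteq S}(-1)^{|S|-|T|}[\alpha(T)].
\]
For $T\subseteq S$, forgetting the flats with rank outside $T$ defines an equivariant map $\pi_T\colon\alpha(S)\to\alpha(T)$. Put
\[
Z(S)\coloneqq\{z\in\alpha(S):\pi_{S\setminus\{i\}}z=0\text{ for all }i\in S\}.
\]
Let $\LL(M)_S$ be the order complex of the flats with rank in $S$. Its top-dimensional faces are the $S$-chains, and its boundary map on $\alpha(S)$ has components $\pm\pi_{S\setminus\{i\}}$. Hence $Z(S)$ is the $\CC G$-module $\widetilde H_{|S|-1}(\LL(M)_S)$.

\begin{thm}[Stanley \cite{Sta82}]\label{thm:Stanley}
For every $S\subseteq[r-1]$, there is an isomorphism of $\CC G$-modules
\[
\alpha(S)\cong\bigoplus_{T\subseteq S}Z(T).
\]
Consequently, by inclusion--exclusion, $\beta(S)=[Z(S)]=[\widetilde H_{|S|-1}(\LL(M)_S)]$.
\end{thm}

We write down an injection and compare dimensions. The dimension count is the standard lexicographic argument of Stanley \cite{Sta74} and Bj\"orner \cite{Bjo80}.

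\begin{proof}
\textbf{An injection.} Declare the chains orthonormal. The orthogonal projection $p_T\colon\alpha(T)\to Z(T)$ is then equivariant, and so is
\[
\Phi\colon\alpha(S)\longrightarrow\bigoplus_{T\subseteq S}Z(T),\qquad v\longmapsto(p_T\pi_Tv)_{T\subseteq S}.
\]
Given $v\neq0$, take $T$ minimal with $\pi_Tv\ne0$. Then $\pi_Tv\in Z(T)$, so $p_T\pi_Tv\neq0$. Thus $\Phi$ is injective.

\smallskip
\noindent\textbf{Dimensions.} Order $E$ totally, and give a maximal chain $m=(\emptyset=F_0\subsetneq\cdots\subsetneq F_r=E)$ the labels $\lambda_i\coloneqq\min(F_i\setminus F_{i-1})$. They determine $m$, since $F_i$ is the closure of $F_{i-1}\cup\{\lambda_i\}$. Order the maximal chains lexicographically by their labels. Let $\DES(m)\coloneqq\{i:\lambda_i>\lambda_{i+1}\}$, and let $b(T)$ be the number of $m$ with $\DES(m)=T$.

For a $T$-chain $c$, let $\widehat c$ be the first maximal chain containing $c$. It is built greedily: if $F$ is the lowest member of $c\cup\{E\}$ of rank at least $i$, then $\lambda_i$ is chosen to be $\min(F\setminus F_{i-1})$. On any maximal chain $m\supseteq c$ we have $\min(F\setminus F_{i-1})=\min\{\lambda_i,\dots,\lambda_{\rk F}\}$, and therefore
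\begin{equation}\label{eq:greedy}
m=\widehat c\iff\DES(m)\subseteq T.
\end{equation}
Applied to $S$-chains, this gives $\dim\alpha(S)=\sum_{T\subseteq S}b(T)$. It remains to show that $\dim Z(T)\le b(T)$.

Let $0\ne z\in Z(T)$, and choose $c$ in the support of $z$ with $\widehat c$ as late as possible. Let $i\in T$. Since $\pi_{T\setminus\{i\}}z=0$, some other chain $c'$ in the support agrees with $c$ outside rank $i$. As $\widehat{c'}$ precedes $\widehat c$, the chain $\widehat c$ is not the first to contain $\pi_{T\setminus\{i\}}c$. By \eqref{eq:greedy}, the set $\DES(\widehat c)$ lies in $T$ but not in $T\setminus\{i\}$. This holds for all $i\in T$, so $\DES(\widehat c)=T$. An element of $Z(T)$ is thus determined by its coefficients on the $b(T)$ chains $c$ with $\DES(\widehat c)=T$.
\end{proof}

\section{Equivariant $\gamma$-positivity}\label{sec:gamma}

\begin{defi}
A graded $\CC G$-module $V=\bigoplus_{i=0}^dV_i$ has \emph{equivariant Hilbert series} $\Hilb_G(V,t)\coloneqq\sum_i[V_i]t^i$. It is \emph{equivariantly $\gamma$-positive} if this series equals $\sum_{0\le k\le d/2}[\Gamma_k]\,t^k(1+t)^{d-2k}$ for some $\CC G$-modules $\Gamma_k$.
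\end{defi}

For $W\subseteq[e,r]$, let
\[
D(W)\coloneqq\{s\in[r-1]: s\in W,\ s+1\notin W\}.
\]
This is the set of largest elements of the runs of $W$, with $r$ omitted.

\begin{prop}\label{prop:subsets}
We have
\[
\Hilb_G(R,t)=\sum_{W\subseteq[e,r]}[\alpha(D(W))]\,t^{|W|}.
\]
\end{prop}

\begin{proof}
To a basis monomial $x_{F_1}^{a_1}\cdots x_{F_\ell}^{a_\ell}$ attach the set
\[
W\coloneqq[s_1-a_1+1,\,s_1]\cup\cdots\cup[s_\ell-a_\ell+1,\,s_\ell].
\]
Condition \eqref{eq:FY} says that the $j$th interval is nonempty and starts at $s_{j-1}+2$ or later. In other words, it says that $W\subseteq[e,r]$ and that these intervals are the runs of $W$. So each $W\subseteq[e,r]$ comes from exactly one admissible list of ranks and exponents, namely the largest elements and the lengths of its runs. The monomials attached to $W$ have degree $|W|$ and differ only in their flats. Since $E$ is the only flat of rank $r$, they correspond bijectively and $G$-equivariantly to the $D(W)$-chains.
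\end{proof}

We can now prove Liao's theorem, and with it the conjecture of Angarone, Nathanson, and Reiner.

\begin{thm}[{Liao \cite[Theorems 3.5 and 3.9]{Lia24}}]\label{thm:main}
For every loopless matroid $M$ of rank $r\geq1$ and every group $G$ of automorphisms of $M$,
\begin{align*}
\Hilb_G(A(M),t)&=\sum_{T\in\Stab([2,r-1])}\beta(T)\,t^{|T|}(1+t)^{r-1-2|T|},\\
\Hilb_G(\widetilde A(M),t)&=\sum_{T\in\Stab([r-1])}\beta(T)\,t^{|T|}(1+t)^{r-2|T|},
\end{align*}
and $\beta(T)=[\widetilde H_{|T|-1}(\LL(M)_T)]$. In particular, both rings are equivariantly $\gamma$-positive.
\end{thm}

\begin{proof}
Theorem~\ref{thm:Stanley} identifies $\beta(T)$ with homology, and together with Proposition~\ref{prop:subsets} it gives
\[
\Hilb_G(R,t)=\sum_{T\subseteq[r-1]}\beta(T)\sum_{\substack{W\subseteq[e,r]\\ D(W)\supseteq T}}t^{|W|}.
\]
The condition $D(W)\supseteq T$ asks that $s\in W$ and $s+1\notin W$ for every $s\in T$. This is impossible unless $T\in\Stab([e,r-1])$. In that case it puts $|T|$ elements of $[e,r]$ in $W$, keeps $|T|$ others out, and leaves the rest free. The inner sum is then $t^{|T|}(1+t)^{r-e+1-2|T|}$. Now take $e=2$ and $e=1$.
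\end{proof}

\begin{exa}
Let $r=4$ and $R=A(M)$. Writing $L$ for a flat of rank $2$ and $H$ for a flat of rank $3$, the eight subsets of $[2,4]$ account for the basis as follows.
\[
\begin{array}{c|cccccccc}
W&\emptyset&\{2\}&\{3\}&\{4\}&\{2,3\}&\{2,4\}&\{3,4\}&\{2,3,4\}\\ \hline
\text{monomials}&1&x_L&x_H&x_E&x_H^2&x_Lx_E&x_E^2&x_E^3\\
D(W)&\emptyset&\{2\}&\{3\}&\emptyset&\{3\}&\{2\}&\emptyset&\emptyset
\end{array}
\]
Every column contributes the trivial module $Z(\emptyset)$. Each of $Z(\{2\})$ and $Z(\{3\})$ is contributed by two columns, of degrees $1$ and $2$. Hence
\[
\Hilb_G(A(M),t)=(1+t)^3+\big(\beta(\{2\})+\beta(\{3\})\big)\,t(1+t).
\]
For the uniform matroid $U_{4,5}$, taking dimensions gives $(1+t)^3+(9+9)\,t(1+t)=1+21t+21t^2+t^3$.
\end{exa}

\begin{rem}\label{rem:credit}
The plan of combining the Feichtner--Yuzvinsky basis with Stanley's theorem is Liao's. The count of forced and free elements that ends our proof is also the second half of Liao's double count \cite[Lemmas 3.6 and 3.10]{Lia24}, whose words were modelled on a construction in \cite{ANR25}; up to a shift, $W$ records the crosses of such a word. The simplification lies in Proposition~\ref{prop:subsets}, which goes from monomials to arbitrary subsets in one step.

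That proposition has two close relatives. Larson \cite[Section 2.4]{Lar24} attaches essentially the same intervals to a standard monomial in a proof of Poincar\'e duality. For uniform matroids, Hoster \cite{Hos24} writes both ordinary Hilbert series as sums over subsets, with multinomial coefficients determined by the runs. Hoster's argument compares coefficients much as we do, but goes in the opposite direction and takes Stump's $\gamma$-expansion as its starting point.
\end{rem}

\begin{rem}
The proof of Theorem~\ref{thm:Stanley} shows that $\dim Z(T)=b(T)$. Taking dimensions in Theorem~\ref{thm:main} therefore recovers Stump's formulas \cite[Theorems 1.1 and 1.2]{Stu25} for the labeling of Section~\ref{sec:actions}.
\end{rem}

\section{A remark on graded posets}\label{sec:posets}

Let $G$ now act on a finite bounded graded poset $P$ of rank $r\ge1$, and define $\alpha_P(S)$, $\beta_P(S)$, and $P_S$ as in Section~\ref{sec:actions}. Write $[n]_t\coloneqq\sum_{0\le i<n}t^i$ and $s_0\coloneqq e-2$. The equivariant Chow polynomial ($e=2$) and augmented Chow polynomial ($e=1$) of $P$ are defined in \cite[Definition 7.1]{Lia24} by
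\[
\mathrm H^{(e)}_P(t)\coloneqq\sum_{S=\{s_1<\cdots<s_\ell\}\subseteq[r-1]}[\alpha_P(S)]\;[r-s_\ell]_t\prod_{j=1}^{\ell}t\,[s_j-s_{j-1}-1]_t.
\]

\begin{thm}[{Liao \cite[Theorem 7.2]{Lia24}}]
For $e\in\{1,2\}$,
\[
\mathrm H^{(e)}_P(t)=\sum_{T\in\Stab([e,r-1])}\beta_P(T)\,t^{|T|}(1+t)^{r-e+1-2|T|}.
\]
\end{thm}

\begin{proof}
The left side is the equivariant Hilbert series of the span of the formal monomials on chains of $P\setminus\{\hat0\}$ that satisfy \eqref{eq:FY}. Indeed, the $j$th factor of the product lists the exponents allowed at rank $s_j$, and $[r-s_\ell]_t$ lists those allowed at $\hat1$, including $0$. The proof of Proposition~\ref{prop:subsets} applies to these monomials unchanged. The expansion in Theorem~\ref{thm:main} then needs only the relation $[\alpha_P(S)]=\sum_{T\subseteq S}\beta_P(T)$, which holds by inclusion--exclusion.
\end{proof}

If $P$ is Cohen--Macaulay over $\CC$, then $\beta_P(T)=[\widetilde H_{|T|-1}(P_T)]$ by the general form of Stanley's theorem \cite{Sta82}, so both polynomials are equivariantly $\gamma$-positive.

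\end{document}
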